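\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Group of Boundary Fixing Bi-Lipschitz Homeomorphisms of the Disc Does Not Have Unique Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
{\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\lip}{\operatorname{BiLip}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\HD}{\homeo(I^2;\partial I^2)}
\newcommand{\LD}{\lip(I^2;\partial I^2)}
\newcommand{\An}[1]{\left\langle #1 \right\rangle}
\newcommand{\idnt}{\mathbf{1}}

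\begin{document}

\maketitle

\begin{abstract}
A group has unique products if, for any non-empty finite subsets $A$ and $B$, some element can be written in exactly one way as $ab$ with $a\in A$ and $b\in B$. Left-orderable groups have unique products. Hyde showed that the group of boundary fixing homeomorphisms of the disc is not left-orderable. We show that it does not have unique products, which answers a question of Navas, and that the same is true of its subgroup of bi-Lipschitz homeomorphisms. We also show that the subgroup of area preserving bi-Lipschitz homeomorphisms is not left-orderable. Both results become false if bi-Lipschitz is replaced by $C^1$ or by piecewise linear.
\end{abstract}

\section{Introduction}

\begin{defn}
A group $G$ has \emph{unique products} if for any non-empty finite subsets $A$ and $B$ of $G$ there is an element of $G$ that equals $ab$ for exactly one pair $(a,b)$ in $A\times B$.
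\end{defn}

A group with a left-order, that is a total order invariant under left multiplication, has unique products, and a group with unique products is torsion-free. The first torsion-free groups without unique products were found by Rips and Segev \cite{RipsSegev} and by Promislow \cite{Promislow}.

Let $I=[-1,1]$. We write $\homeo(M;S)$ for the group of homeomorphisms of $M$ that fix each point of $S$, and $\lip(M;S)$ for the subgroup of bi-Lipschitz ones. The group $\HD$ is torsion-free by a theorem of Ker\'ekj\'art\'o (see \cite{CalegariRolfsen}). Question 9 of Navas' list \cite{Navas} asks whether it is left-orderable, and Navas points out there that it is not even known whether it has unique products. Hyde \cite{Hyde} answered the first question by constructing a finitely generated subgroup with no left-order. Triestino \cite{Triestino} enlarged this subgroup to one with no faithful action on the circle. These examples are neither Lipschitz nor area preserving.

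The next theorem answers the second question, and extends Hyde's theorem to maps that are both bi-Lipschitz and volume preserving.

\begin{thm}\label{thm:main}
Let $M$ be a Riemannian manifold of dimension $n\geq2$, possibly with boundary, and let $S$ be a proper closed subset of $M$. Then:
\begin{enumerate}
\item $\lip(M;S)$ has a finitely generated torsion-free subgroup that does not have unique products.
\item $\lip(M;S)$ has a finitely generated torsion-free subgroup that preserves volume and has no left-order.
\end{enumerate}
\end{thm}
\begin{proof}
A group has unique products, or is left-orderable, as soon as all its finitely generated subgroups have the same property. So for $\LD$ the two statements follow from Theorems \ref{thm:disc} and \ref{thm:area} below.

To raise the dimension we use the suspension of \cite{CalegariRolfsen}. For $g$ in $\lip(I^k;\partial I^k)$ consider the map of $I^k\times I$ that sends $(z,s)$ to $\big((1-|s|)\,g(z/(1-|s|)),s\big)$ if $\|z\|_\infty<1-|s|$ and fixes all other points. This embeds $\lip(I^k;\partial I^k)$ in $\lip(I^{k+1};\partial I^{k+1})$ and takes volume preserving maps to volume preserving maps. Finally, $M\setminus S$ contains a smooth copy of $I^n$ on which the volume is a constant multiple of Lebesgue measure, and we extend maps of this copy by the identity.
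\end{proof}

In contrast, Calegari and Rolfsen \cite{CalegariRolfsen} showed that the boundary fixing $C^1$ diffeomorphisms of $I^n$ form a left-orderable group, as do the boundary fixing piecewise linear homeomorphisms. So both parts of Theorem \ref{thm:main} fail in these categories.

On a closed orientable surface $\Sigma$ our arguments do work smoothly. We show that the identity component $\diff_0(\Sigma)$ of the group of $C^\infty$ diffeomorphisms does not have unique products, and that the group $\ham(\Sigma)$ of Hamiltonian diffeomorphisms is not left-orderable. In genus at least $2$ both groups are torsion-free.

We do not decide whether the area preserving subgroup of $\HD$ has unique products, nor whether the group rings of $\HD$ have zero divisors or non-trivial units. For background on orders and unique products see \cite{DNR}.

Section \ref{sec:gen} contains the arguments that apply to all groups. We treat unique products in Section \ref{sec:disc} and area preserving maps in Section \ref{sec:area}.

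\section{General Approach}\label{sec:gen}

Throughout this section $G$ is a group with identity $\idnt$, and $C$, $C_0$ and $C_1$ are non-empty finite subsets of $G$. Consider the following game. At a position $g\in G$ an opponent names $c\in C$, we name a different $c'\in C$, and the position becomes $gc^{-1}c'$. If we can keep the position in a finite set forever then $G$ does not have unique products.

\begin{defn}
For $g\in G$ and $Y\subseteq G$ write $g\to_C Y$ if there is a finite set $A$ containing $g$, called a \emph{witness}, such that for all $z\in A$ and $c\in C$ there is $c'\in C\setminus\{c\}$ with $zc^{-1}c'\in A\cup Y$. Say that $C$ \emph{admits} a finite set $T\subseteq G\setminus\{\idnt\}$ if $cT$ meets $C$ for every $c\in C$.
\end{defn}

\begin{lem}\label{lem:list}
Let $g$, $h$ and $y$ be elements of $G$ and let $Y$ and $Z$ be subsets of $G$. Then:
\begin{enumerate}
\item\label{pt:left} $g\to_C Y$ implies $hg\to_C hY'$ for some finite $Y'\subseteq Y$.
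\item\label{pt:trans} $g\to_C Y$ and $y\to_C Z$ imply $g\to_C (Y\setminus\{y\})\cup Z$.
\item\label{pt:top} $g\to_{C_1}Y$ implies $g\to_{C_0C_1}Y$.
\item\label{pt:bottom} If $C_0$ admits $T$ then $\idnt\to_{C_0C_1}\{c^{-1}tc\mid c\in C_1,\ t\in T\}$.
\item\label{pt:end} If $E$ is a non-empty finite set and $e\to_C E$ for all $e\in E$ then $G$ does not have unique products.
\end{enumerate}
\end{lem}
\begin{proof}
We take the points in order.
\begin{enumerate}
\item If $A$ is a witness, use the witness $hA$ and $Y'=Y\cap AC^{-1}C$.
\item Use the union of the two witnesses.
\item Use the same witness. Given $c=c_0c_1$, answer with $c_0c_1'$, where $c_1'$ is the answer to $c_1$.
\item Use the witness $\{\idnt\}$. Given $c=c_0c_1$, answer with $c_0tc_1$, where $t\in T$ and $c_0t\in C_0$.
\item Let $A$ be the union of the witnesses, so $E\subseteq A$. For all $z\in A$ and $c\in C$ there are $z'\in A$ and $c'\in C\setminus\{c\}$ with $zc^{-1}=z'c'^{-1}$. Thus $A$ and $C^{-1}$ have no unique product.\qedhere
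\end{enumerate}
\end{proof}

The next lemma says that we can spell any word in two roots of an element $x$, up to a bounded power of $x$. The use of a factor $\{\idnt,a\}$ together with segments of powers of $a$ comes from \cite{RipsSegev}.

\begin{lem}\label{lem:roots}
Let $a$ and $b$ be non-commuting elements of $G$ and let $p$ and $q$ be positive integers such that $x=a^p=b^q$ has infinite order. Assume that for every integer $j$ the set $C_0$ admits
\[T_j=\{b^k\mid k\equiv j \bmod q,\ 0<|k|<2q\}.\]
Let $w=a^{i_1}b^{j_1}\cdots a^{i_\ell}b^{j_\ell}$, where $\ell\geq1$ and all $|i_s|\leq p$ and $|j_s|\leq q$. Then for $C=C_0\{\idnt,a\}$ we have $\idnt\to_C\{wx^k\mid |k|\leq4\ell\}$.
\end{lem}
\begin{proof}
Since $x$ commutes with $a$ and $b$, Points \ref{pt:left} and \ref{pt:trans} of Lemma \ref{lem:list} reduce the claim to the case $w=a^ib^j$. Choose $i'\equiv i \bmod p$ with $0\leq i'<p$. We show that $A=\{a^m\mid i'-p<m\leq i'\}$ is a witness. Let $a^m\in A$ and let $c=c_0a^e$ with $c_0\in C_0$ and $e\in\{0,1\}$.

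If $i'-p<m-e<i'$, answer with $c'=c_0a^{1-e}$. The new position $a^{m+1-2e}$ is in $A$.

Otherwise $m-e$ is $i'-p$ or $i'$. Answer with an element $c'=c_0b^k$ of $C_0$, where $b^k\in T_j$. This differs from $c$ because $b^k\notin\{\idnt,a\}$. The new position is $a^{m-e}b^k$, which equals $a^ib^jx^s$ for some $|s|\leq4$.
\end{proof}

Note that $\{b^k\mid 0\leq k<2q\}$ admits every $T_j$.

A \emph{move} is a non-empty finite subset of $G$. A \emph{strategy} starts at the position $\idnt$ and chooses a positive and bounded number of moves in turn. After each choice an opponent picks an element of the move, and the position is multiplied on the right by that element. Later choices, and the decision to stop, may depend on the earlier picks. A strategy has finitely many plays and so uses finitely many moves. It \emph{reaches} $Y$ if every play ends in $Y$.

\begin{lem}\label{lem:robust}
Let $G$ be a topological group and fix a strategy that reaches an open set $Y$. There is a neighbourhood $\Omega$ of $\idnt$ with the following property. Given a non-empty finite set $E_T\subseteq T\Omega$ for each move $T$ used, there is a finite set $E\subseteq Y$ such that $\idnt\to_C E$ for every $C$ that satisfies $\idnt\to_C E_T$ for all these $T$.
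\end{lem}
\begin{proof}
Choose $\Omega$ so that $t_1\Omega\cdots t_k\Omega\subseteq Y$ whenever $t_1,\dots,t_k$ are the picks in a complete play. Run the strategy with $E_T$ in place of $T$, reacting to a pick $e\in E_T$ as we would to some fixed $t\in T$ with $e\in t\Omega$. Let $E$ be the set of final positions. The claim follows from Points \ref{pt:left} and \ref{pt:trans} of Lemma \ref{lem:list} by induction on the length of the strategy.
\end{proof}

\begin{defn}
A subset $K$ of a topological group is \emph{steerable} if for every finite $F\subseteq K$ and every neighbourhood $\Omega$ of $\idnt$ there is $C\subseteq\Omega$ such that $\idnt\to_C f\Omega$ for all $f\in F$.
\end{defn}

By Lemma \ref{lem:robust}, if a non-empty set $K=K^{-1}$ is steerable then so is the group $\An{K}$.

\begin{lem}\label{lem:extend}
Let $K$ be a steerable subset and $F$ a finite subset of a topological group. Assume that for every open neighbourhood $\Omega$ of $\idnt$ there is $C_0\subseteq\Omega$ such that, for each $f\in F$, the set $f\Omega$ is reached by a strategy whose moves are singletons in $K$ or sets admitted by $C_0$. Then $K\cup F$ is steerable.
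\end{lem}
\begin{proof}
Fix a finite $F'\subseteq K$ and a neighbourhood $\Omega$ of $\idnt$. Choose an open neighbourhood $\Omega_1$ with $\Omega_1^2\subseteq\Omega$, and take $C_0$ and the strategies for $\Omega_1$. Let $\Omega_2\subseteq\Omega_1$ satisfy Lemma \ref{lem:robust} for all these strategies. Since $K$ is steerable there is $C_1\subseteq\Omega_2$ with $\idnt\to_{C_1}k\Omega_2$ whenever $k\in F'$ or $\{k\}\subseteq K$ is a move used. We may take $C_1$ so close to $\idnt$ that $c^{-1}tc\in t\Omega_2$ for all $c\in C_1$ and all $t$ in the other moves used. By Points \ref{pt:top} and \ref{pt:bottom} of Lemma \ref{lem:list} and by Lemma \ref{lem:robust}, the set $C=C_0C_1\subseteq\Omega$ satisfies $\idnt\to_C f\Omega$ for all $f\in F'\cup F$.
\end{proof}

The last lemma of this section is only needed in Section \ref{sec:area}. Its first point is standard, and a version of it is central to \cite{Hyde}. In a left-ordered group put $|g|=\max\{g,g^{-1}\}$.

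\begin{lem}\label{lem:order}
Let $G$ be a left-ordered group. Then:
\begin{enumerate}
\item\label{pt:klein} If $r\neq\idnt$ and $rgr^{-1}=g^{-1}$ then $|g|<|r|$.
\item\label{pt:max} Among any subgroups $P_1,\dots,P_n$ of $G$ there is one, $P_i$, with the following property. If $w$ is a product of elements of $P_1\cup\dots\cup P_n$ that each centralise $P_i$ then $|w|\leq g$ for some $g\in P_i$.
\end{enumerate}
\end{lem}
\begin{proof}
We take the points in order.
\begin{enumerate}
\item We may assume $r>\idnt$ and $g\geq\idnt$. If $r\leq g$ then $r^{-1}g\geq\idnt$, so $r^{-2}=(r^{-1}g)^2\geq\idnt$, which is false.
\item The sets $\Lambda_j=\{f\in G\mid f\leq g\text{ for some }g\in P_j\}$ are nested. Let $\Lambda_i$ be the largest. Suppose $h\in P_j$ centralises $P_i$. Then $h\leq g'$ for some $g'\in P_i$, and $f\leq g\in P_i$ implies $hf\leq hg=gh\leq gg'$. So $h\Lambda_i\subseteq\Lambda_i$. Since $\idnt\in\Lambda_i$, both $w$ and $w^{-1}$ lie in $\Lambda_i$.\qedhere
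\end{enumerate}
\end{proof}

\section{The Group of Boundary Fixing Bi-Lipschitz Homeomorphisms of the Disc}\label{sec:disc}

We first work on a closed connected orientable surface $\Sigma$, and pass to the disc at the end of the section. Maps act on the left. Let $G=\diff_0(\Sigma)$ with the topology of uniform convergence, which makes it a topological group. For an open set $O$ let $G_O$ be the group of diffeomorphisms joined to the identity by a smooth isotopy with compact support in $O$. A \emph{disc in $\Sigma$} is an open subset diffeomorphic to $\Rr^2$. We use the following known facts.
\begin{itemize}
\item[(F1)] If $O$ is the union of open sets $O_i$ then the groups $G_{O_i}$ generate $G_O$ (see \cite{BanyagaBook}).
\item[(F2)] If $D$ is a disc in $\Sigma$ then $G_D$ contains every diffeomorphism with compact support in $D$ \cite{Smale}. The group $G_D$ is simple \cite{Thurston,BanyagaBook}, and each of its elements is a product of two commutators in $G_D$ \cite{BIP}.
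\item[(F3)] If open sets $O_1,\dots,O_k$ cover $\Sigma$ then every element of some neighbourhood of $\idnt$ in $G$ is a product $g_1\cdots g_k$, where $g_i$ is a diffeomorphism supported in $O_i$ (Proposition A.1 of \cite{Militon}).
\end{itemize}

Fix a chart $\Rr^2\subseteq\Sigma$ and write $B(z,r)$ for the open Euclidean disc with centre $z$ and radius $r$. Fix $V=B((3,0),1)$ and $W=\Sigma\setminus\overline V$. We will use $W$ to move approximately through $G$, and $V$ to remove the resulting errors exactly. Steerability always refers to the topological group $G_W$.

Let $\Aa\subseteq\Sigma$ be an open set identified smoothly with $\Rr/\Zz\times(-3,3)$, and let $\xi^s$ be a smooth flow on $(-3,3)$ that fixes all points outside $(-1,1)$. We call the map $\sigma:(u,v)\mapsto(u,\xi^1(v))$, extended by the identity, a \emph{push} in $\Aa$. The next lemma obtains a push from periodic shears, in the spirit of the key relation of \cite{Hyde}.

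\begin{lem}\label{lem:push}
Let $\sigma$ be a push in $\Aa$ and let $\Omega$ be a neighbourhood of $\idnt$. There are non-commuting $a,b\in\Omega\cap G_{\Aa}$ and $m\geq1$ such that $x=a^2=b^3$ has infinite order and, for all $|k|\leq4m+4$,
\[(b^{-1}a)^mx^k\in\sigma\Omega\qquad\text{and}\qquad(b^{-2}a)^mx^k\in\sigma^{-1}\Omega.\]
\end{lem}
\begin{proof}
Choose a smooth function $\alpha$ on $[0,1/3]$ such that $\alpha(u)-u$ increases strictly from $1/3$ to $2/3$ and has all derivatives zero at both ends. It extends to a diffeomorphism of $\Rr$ with $\alpha(\alpha(u))=u+1$. The function $\alpha(u)-u$ has period $1$. It attains its minimum $1/3$ exactly on $\Zz$ and its maximum $2/3$ exactly on $1/3+\Zz$.

The diffeomorphism $\mu(u)=(u+\alpha(u))/2-1/6$ satisfies $\mu(0)=0$ and $\mu(\alpha(u))=\mu(u)+1/2$. So $\phi=\cos(2\pi\mu)$ has period $1$ and satisfies $\phi\circ\alpha=-\phi$, $\phi(0)=1$ and $\phi(1/3)=-1$.

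Choose smooth compactly supported functions $\chi,\lambda:(-3,3)\to[0,1]$ such that $\chi=1$ on $[-2,2]$, $\lambda=1$ on $[-1,1]$, and $\lambda$ is supported in $(-2,2)$. For $m\geq1$ define maps of the strip $\Rr\times(-3,3)$ by
\begin{align*}
\rho^s(u,v)&=(u+s\chi(v),\,v),\\
\Delta(u,v)&=\big((1-\lambda(v))u+\lambda(v)\mu(u),\,v\big),\\
\gamma(u,v)&=\big(u,\,\xi^{\phi(u)/m}(v)\big).
\end{align*}
Put $a=\Delta^{-1}\rho^{1/2}\Delta\gamma$ and $b=\rho^{1/3}$. For $|v|\leq1$ we have $a(u,v)=(\alpha(u),\xi^{\phi(u)/m}(v))$. For $|v|>1$ the map $\gamma$ is the identity, and $\Delta$ commutes with $\rho^1$. Hence $a^2=b^3=\rho^1$. Call this map $x$.

The circle homeomorphism induced by $u\mapsto\alpha(u)-1/3$ has $0$ as its only fixed point. So each of its orbits spends a uniformly bounded time outside any given neighbourhood of $0$. Therefore the averages of $\phi$ over orbit segments of length $m$ tend uniformly to $\phi(0)=1$. It follows that the second coordinate of $(b^{-1}a)^mx^k(u,v)$ tends to $\xi^1(v)$ as $m\to\infty$, uniformly in $u$, $v$ and $k$. In the same way, using the fixed point $1/3$ of $u\mapsto\alpha(u)-2/3$, the second coordinate of $(b^{-2}a)^mx^k(u,v)$ tends to $\xi^{-1}(v)$. Also $a$ changes second coordinates by $O(1/m)$, and $b$ does not change them.

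Fix a large $m$. The maps $a$ and $b$ commute with integer translations of $u$ and change $u$ by a bounded amount. Conjugate them by $(u,v)\mapsto(u/N,v)$, where $N$ is a positive integer. The resulting maps descend to elements of $G_{\Aa}$, supported in a compact set that does not depend on $m$ or $N$. All the maps in the statement now change $u$ by $O(m/N)$, so the required approximations hold for large $N$. Finally, $a$ and $b$ do not commute because $\alpha(1/3)-\alpha(0)=2/3$, and $x$ has infinite order because $\chi$ takes irrational values.
\end{proof}

\begin{lem}\label{lem:cell}
If $D\subseteq W$ is a disc in $\Sigma$ then $G_D$ is steerable.
\end{lem}
\begin{proof}
A finite subset of $G_D$ lies in $G_Z$ for some disc $Z$ with compact closure in $D$. The pushes in annuli contained in $Z$ generate a non-trivial normal subgroup of $G_Z$, so by (F2) they generate $G_Z$. It is therefore enough to show that $F=\{\sigma_1^{\pm1},\dots,\sigma_r^{\pm1}\}$ is steerable for any such pushes $\sigma_1,\dots,\sigma_r$.

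Removing a point of $D\setminus\overline Z$ from $D$ leaves an annulus. Choose coordinates on it with $\overline Z\subseteq\Rr/\Zz\times(-1,1)$, and choose a push $\sigma$ in it such that the sets $\sigma^k(Z)$ are pairwise disjoint. By Lemma \ref{lem:push}, and Lemma \ref{lem:roots} with $C_0=\{b^k\mid0\leq k<6\}$ and $\ell=m+1$, the set $\{\sigma,\sigma^{-1}\}$ is steerable. Hence so is $K=\An{\sigma}$.

We check the hypothesis of Lemma \ref{lem:extend} for $K$, $F$ and a given $\Omega$. For each $i$ apply Lemma \ref{lem:push} to $\sigma_i$ and a very small neighbourhood of $\idnt$, obtaining $a_i,b_i,x_i\in G_Z$ and $m_i$. The elements
\[\hat a_i=\sigma^{2i}a_i\sigma^{-2i}\qquad\text{and}\qquad\hat b_i=\sigma^{2i+1}b_i\sigma^{-2i-1}\]
have pairwise disjoint supports, so they commute. Therefore $C_0=\prod_i\{\idnt,\hat a_i\}\{\idnt,\hat b_i,\hat b_i^2\}$ admits $\{\hat a_i,\hat a_i^{-1}\}$, and admits $\{\hat b_i^{-j},\hat b_i^{3-j}\}$ for $j=1,2$. Since $\sigma$ was fixed first we may assume $C_0\subseteq\Omega$.

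Playing one of these moves between two suitable powers of $\sigma$ has the effect of the move $\{a_i,a_ix_i^{-1}\}$ or $\{b_i^{-j},b_i^{-j}x_i\}$. So there is a strategy that reaches $\{(b_i^{-j}a_i)^{m_i}x_i^k\mid|k|\leq m_i\}$. This set lies in $\sigma_i\Omega$ if $j=1$ and in $\sigma_i^{-1}\Omega$ if $j=2$.
\end{proof}

\begin{lem}\label{lem:W}
The group $G_W$ is steerable.
\end{lem}
\begin{proof}
There are finitely many disjoint properly embedded lines in $W$ whose complement $D$ is a disc. Choose disjoint tubular neighbourhoods of these lines in $W$. Let $L$ be one of the lines and identify its neighbourhood $N$ with $\Rr^2$ so that $L$ is the horizontal axis. By (F1), Lemma \ref{lem:cell} and induction on the number of lines, it is enough to prove the following: if $K$ is a steerable group containing $G_D$ and $F\subseteq G_N$ is finite then $K\cup F$ is steerable. Rescale the coordinates so that $F\subseteq G_Q$, where $Q=(-1,1)^2$. We check the hypothesis of Lemma \ref{lem:extend} for a given $\Omega$.

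Fix a smooth compactly supported function $\chi:N\to[0,1]$ equal to $1$ on $[-5,5]^2$. For small $\varepsilon>0$ let $\zeta$ and $\omega$ be the time one maps of the vector fields $(\varepsilon/3)\chi\,\partial_u$ and $\varepsilon\sin(2\pi u/\varepsilon)\chi\,\partial_v$. Put $t=\omega\zeta\omega^{-1}$. If $\varepsilon$ is small enough then for all $|j|\leq52$ we have $t^j\in\Omega$, and $t^j(L)$ meets $(-3,3)^2$ in the graph of
\[\phi_j(u)=\varepsilon\sin(2\pi u/\varepsilon)-\varepsilon\sin\big(2\pi(u/\varepsilon-j/3)\big).\]
Let $O_j$ be the complement of this graph in $(-3,3)^2$. It depends only on $j$ modulo $3$.

We claim that each $f\in F$ is a product of $13$ elements of $G_{O_0}\cup G_{O_1}\cup G_{O_2}$. The numbers $\phi_0(u)$, $\phi_1(u)$ and $\phi_2(u)$ are never all equal, so there is $\eta>0$ with $\min_j\phi_j+\eta<\max_j\phi_j-\eta$ everywhere. For $j=0,1,2$ choose a smooth function $\lambda_j\geq0$ with compact support in $O_j$ that is positive at all $(u,v)\in[-1,1]^2$ with $|v-\phi_j(u)|\geq\eta$. Let $k_j$ be the flow of $-\lambda_j\partial_v$ for a long time. Then $k_j$ preserves vertical lines and never raises a point. Moreover, for $|u|\leq1$ it sends $(u,v)$
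\begin{itemize}
\item to height at most $\phi_j(u)+\eta$ if $v\leq1$, and
\item to height at most $-1$ if $v\leq\phi_j(u)-\eta$.
\end{itemize}
So $k_0k_1k_2$ sends $(u,v)\in Q$ to height at most $\min_j\phi_j(u)+\eta$, and $\theta=(k_0k_1k_2)^2$ sends it to height at most $-1$. Hence $\theta(Q)\subseteq O_0$, and $f=\theta^{-1}(\theta f\theta^{-1})\theta$ is a product as claimed.

The set $C_0=\{\idnt,t,t^2\}$ admits the move $\{t,t^{-2}\}$. From a position $gt^j$, at most two uses of this move give the exponent $j$ any residue we wish modulo $3$. If then $k\in G_{O_j}$, the element $t^{-j}kt^j$ lies in $G_{N\setminus L}\subseteq K$, and playing it leads to $gkt^j$. Doing this for the $13$ factors of $f$ in turn ends at $ft^j$ with $|j|\leq52$, which is in $f\Omega$.
\end{proof}

\begin{lem}\label{lem:swap}
There is $\tau\in G$ with $\tau(\overline V)\subseteq W$ and $\tau^2\in G_W$. The group $G$ is generated by $G_W$ and $\tau$.
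\end{lem}
\begin{proof}
Let $R$ be a diffeomorphism supported in $B(0,7)$ that is the half-turn about $0$ on $B(0,6)$. Choose $h\in G_W$ that maps $B(0,7)$ into $V'=B((3,0),2)$. Then $P=hR^2h^{-1}$ is supported in $V'$ and fixes $\overline V$ pointwise. Put $\tau=RP^{-1}$. We have $\tau(\overline V)=R(\overline V)\subseteq W$ and
\[\tau^2=(RP^{-1}R^{-1})\,(R^2hR^{-2})\,h^{-1}.\]
The first factor is in $G_W$ because it is supported in the disc $R(V')\subseteq W$. The second is in $G_W$ because $R^2$ preserves $W$. The last statement follows from (F1), since $W$ and $\tau(W)$ cover $\Sigma$.
\end{proof}

The next lemma uses a device from the two-generator embedding theorem of B.~H.~Neumann and H.~Neumann \cite{Neumann}. What matters is that neither $a$ nor the length of the words depends on $F$.

\begin{lem}\label{lem:exact}
There are $a\in G_V$ of infinite order and a disc $U\subseteq V$ with the following property. For every finite $F\subseteq G_U$ there are $q\geq1$ and $b\in G_V$, not commuting with $a$, such that $b^q=a^3$ and each element of $F$ has the form $a^{i_1}b^{j_1}\cdots a^{i_{16}}b^{j_{16}}$ with all $|i_s|\leq1$ and $|j_s|\leq q$.
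\end{lem}
\begin{proof}
Let $\rho^s$ be a flow in $G_V$ that rotates each circle concentric with $V$ at a constant speed, and rotates a smaller concentric disc $V_0$ through the angle $2\pi s$. Put $a=\rho^{1/3}$, so that $a^3$ is the identity on $V_0$. Let $Z$ be an open sector of $V_0$ of angle $2\pi/3$ and let $U$ be a round disc with closure in $Z$.

We may assume that $F$ has a non-trivial element. By (F2) there is a list $f_1,\dots,f_m$ in $G_U$ such that each element of $F$ is a product of two commutators $[f_i,f_j]$ with $i\neq j$. Put $n=2^{m+2}$ and $q=3n$. Choose $h_0\in G_Z$ that maps $U$ into an open sector of angle $2\pi/q$. Then $h=h_0(ah_0a^{-1})(a^2h_0a^{-2})$ commutes with $a$. So $r=h^{-1}\rho^{1/q}h$ satisfies $r^n=a$, and the sets $r^k(U)$ for $k\in\Zz/q\Zz$ are disjoint subsets of $V_0$. In a product $\prod_{k\in\Zz/q\Zz}r^kg_kr^{-k}$ with $g_k\in G_U$, call $g_k$ the \emph{entry at $k$}. Such products multiply entrywise.

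Let $\Theta$ have entry $f_i$ at $2^i$ for each $i$, and trivial entries elsewhere. Put $b=\Theta^{-1}r\Theta$, so $b^q=a^3$. The element $\theta=b^na^{-1}=\Theta^{-1}r^n\Theta r^{-n}$ has entry $f_i^{-1}$ at $2^i$, entry $f_i$ at $2^i+n$, and trivial entries elsewhere. It commutes with $\Theta$, so $b^{-k}\theta b^k=\Theta^{-1}(r^{-k}\theta r^k)\Theta$. Conjugation by $\Theta$ changes neither the entry at $0$ nor the set of places with a non-trivial entry. Consequently:
\begin{itemize}
\item $\theta_i=b^{-2^i-n}\theta b^{2^i+n}=b^{-2^i}a^{-1}b^{2^i+n}$ has entry $f_i$ at $0$, and has non-trivial entries only at places of the form $2^k-2^i$ or $2^k-2^i-n$;
\item $\theta_j'=b^{-2^j}\theta^{-1}b^{2^j}=b^{-2^j}ab^{2^j-n}$ has entry $f_j$ at $0$, and has non-trivial entries only at places of the form $2^l-2^j$ or $2^l-2^j+n$.
\end{itemize}
Here $1\leq k,l\leq m$. By the choice of $n$, a place can occur in both lists only if it is $2^k-2^i=2^l-2^j$. For $i\neq j$ this forces $k=i$ and $l=j$. Hence $[\theta_i,\theta_j']=[f_i,f_j]$.

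So each element of $F$ is a product of eight words $b^{j}a^{\pm1}b^{j'}$ with $|j|,|j'|\leq q$, which gives the stated form. Some $[\theta_i,\theta_j']$ is non-trivial, so $a$ and $b$ do not commute.
\end{proof}

\begin{thm}\label{thm:surface}
The group $\diff_0(\Sigma)$ does not have unique products.
\end{thm}
\begin{proof}
Fix $\tau$ as in Lemma \ref{lem:swap}, and fix $a$ and $U$ as in Lemma \ref{lem:exact}. Put $x=a^3$. Choose a disc $U'$ with closure in $U$, and $\psi_1,\dots,\psi_k\in G$ such that the discs $D_i=\psi_i(U')$ cover $\Sigma$. Let $\Omega_0$ be the neighbourhood given by (F3) for this cover. Put
\[\Psi=\{\psi_i,\ x^{-m}\psi_i^{-1}\mid1\leq i\leq k,\ |m|\leq64\}.\]
For each $\psi\in\Psi$ choose an open neighbourhood $Y_\psi$ of $\psi$. We take these so small that the following holds for any finite sets $E_\psi\subseteq Y_\psi$. If $J_0=\{\idnt\}$ and
\[J_i=\bigcup_{|m|\leq64}J_{i-1}\,E_{\psi_i}\,x^m\,E_{x^{-m}\psi_i^{-1}}\qquad(1\leq i\leq k),\]
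then
\begin{equation}\label{eq:small}
J_k^{-1}\subseteq\Omega_0,\qquad\text{and}\qquad y^{-1}(D_i)\subseteq U\ \text{ for all }y\in J_{i-1}E_{\psi_i}.
\end{equation}
This is possible because, as the $Y_\psi$ shrink, the elements of $J_i$ tend to $\idnt$ and those of $J_{i-1}E_{\psi_i}$ tend to $\psi_i$.

\emph{Approximate moves.} Let $T=\{\tau,\tau^{-1},a^{-1}\tau,a^{-1}\tau^{-1}\}$. Since $\tau^2$ and $\tau^{-1}a\tau$ are in $G_W$ we have $T\subseteq\tau G_W$. So the move $T$, followed by a suitable singleton in $G_W$, multiplies the position by exactly $\tau$, or by exactly $\tau^{-1}$, as we wish. By Lemma \ref{lem:swap}, each $\{\psi\}$ with $\psi\in\Psi$ is reached by a strategy whose moves are $T$ and singletons in $G_W$. Let $\Omega$ satisfy Lemma \ref{lem:robust} for these strategies and the sets $Y_\psi$.

By Lemma \ref{lem:W} there is a non-empty finite $C_1\subseteq G_W$ such that, for each singleton $\{h\}$ used, $\idnt\to_{C_1}E_{\{h\}}$ for some non-empty finite $E_{\{h\}}\subseteq h\Omega$. We take $C_1$ so close to $\idnt$ that $E_T=\{c^{-1}tc\mid c\in C_1,\ t\in T\}$ lies in $T\Omega$. Let $E_\psi\subseteq Y_\psi$ be the finite sets that Lemma \ref{lem:robust} now provides. This also fixes the sets $J_i$.

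\emph{Exact moves.} By \eqref{eq:small}, for each $g\in J_k$ we can fix a factorisation $g^{-1}=g_1\cdots g_k$ with $g_i\in G_{D_i}$. Again by \eqref{eq:small}, the finite set
\[F=\{y^{-1}g_iy\mid g\in J_k,\ 1\leq i\leq k,\ y\in J_{i-1}E_{\psi_i}\}\]
lies in $G_U$. Let $b$ and $q$ be given by Lemma \ref{lem:exact} for $F$. Put
\[B=\{b^j\mid0\leq j<2q\},\qquad C_0=B\,(\tau B\tau^{-1})\,\{\idnt,\tau\},\qquad C=C_0\,\{\idnt,a\}\,C_1.\]

The set $C_0\{\idnt,a\}$ admits $T$. So Points \ref{pt:top} and \ref{pt:bottom} of Lemma \ref{lem:list} give $\idnt\to_C E_{\{h\}}$ and $\idnt\to_C E_T$, and therefore
\begin{equation}\label{eq:approx}
\idnt\to_C E_\psi\qquad\text{for all }\psi\in\Psi.
\end{equation}
The elements $b$ and $\tau b\tau^{-1}$ have disjoint supports, so $C_0=(\tau B\tau^{-1})B\cup(B\tau)B$. This is a union of left translates of $B$, so it admits all the sets $T_j$ of Lemma \ref{lem:roots}. The elements of $C_1$ commute with $a$ and $b$. Hence $C_0C_1$ also admits every $T_j$, and $C=(C_0C_1)\{\idnt,a\}$. Lemma \ref{lem:roots} gives
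\begin{equation}\label{eq:exact}
\idnt\to_C\{fx^m\mid|m|\leq64\}\qquad\text{for all }f\in F.
\end{equation}

\emph{Conclusion.} Let $g\in J_k$ and consider a position $gg_1\cdots g_{i-1}e$ with $e\in J_{i-1}$. We make three steps, using Points \ref{pt:left} and \ref{pt:trans} of Lemma \ref{lem:list}.
\begin{itemize}
\item Apply \eqref{eq:approx} with $\psi=\psi_i$. This leads to a position $gg_1\cdots g_{i-1}y$ with $y\in J_{i-1}E_{\psi_i}$.
\item Apply \eqref{eq:exact} with $f=y^{-1}g_iy$. This leads to a position $gg_1\cdots g_i\,yx^m$ with $|m|\leq64$.
\item Apply \eqref{eq:approx} with $\psi=x^{-m}\psi_i^{-1}$. This leads to a position in $gg_1\cdots g_iJ_i$.
\end{itemize}
Doing this for $i=1,\dots,k$ shows $g\to_C gg_1\cdots g_kJ_k=J_k$. Point \ref{pt:end} of Lemma \ref{lem:list} completes the proof.
\end{proof}

\begin{thm}\label{thm:disc}
The group $\LD$ does not have unique products.
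\end{thm}
\begin{proof}
The square is bi-Lipschitz homeomorphic to the closed unit disc, so we work with the latter. Let $\Sigma$ be a closed orientable hyperbolic surface, and identify its universal cover with the Poincar\'e disc. Each $g\in\diff_0(\Sigma)$ has a lift $\tilde g$ that commutes with all deck transformations, obtained by lifting an isotopy. This lift is unique because $\pi_1(\Sigma)$ has trivial centre. So $g\mapsto\tilde g$ is an injective homomorphism.

Since $\Sigma$ is compact, $\tilde g$ moves points a bounded hyperbolic distance and has bounded derivative in the hyperbolic metric. By the first property $\tilde g$ extends continuously by the identity to the boundary circle, and the ratio $(1-|\tilde g(z)|^2)/(1-|z|^2)$ is bounded. The Euclidean norm of the derivative at $z$ is this ratio times the hyperbolic norm, so $\tilde g$ is Lipschitz. The same applies to $\tilde g^{-1}$. Thus $\diff_0(\Sigma)$ embeds in $\LD$, and Theorem \ref{thm:surface} applies.
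\end{proof}

\section{The Area Preserving Subgroup}\label{sec:area}

For a connected open set $O\subseteq\Rr^2$ let $\Hh(O)$ be the group of compactly supported Hamiltonian diffeomorphisms of $O$ with Calabi invariant zero. Banyaga \cite{Banyaga} showed that $\Hh(O)$ is simple, and that if $O$ is a union of open discs $O_i$ then the groups $\Hh(O_i)$ generate $\Hh(O)$. Write $B_s=B(0,s)$ and fix $\Aa=\{z\in\Rr^2\mid10<|z|<60\}$.

\begin{lem}\label{lem:model}
There are area preserving diffeomorphisms $r$ and $R$, supported in $B_{60}$, such that:
\begin{enumerate}
\item\label{pt:w} $RrR^{-1}=r^{-1}$, and $w=r^{-2}R^2$ is in $\Hh(\Aa)$.
\item\label{pt:bal} Call $k\in\Hh(B_1)$ \emph{balanced} if there is an area preserving diffeomorphism $r_k$, supported in $B_{60}$, with $r_k^2=r^2$ and $r_kkr_k^{-1}=k^{-1}$. Then $r^2\neq\idnt$, and every element of $\Hh(B_1)$ is a product of balanced elements.
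\end{enumerate}
\end{lem}
\begin{proof}
Let $R_1$ rotate each circle about $0$ anticlockwise, through an angle that decreases smoothly from $\pi$ to $0$ as the radius goes from $11$ to $12$. Define $R_2$ in the same way with centre $(15,0)$ and radii $30$ and $40$. Put $r=R_1\,(R_2R_1^{-1}R_2^{-1})$. The two factors have disjoint supports, and $R_2^2$ is the identity on both. So $R_2rR_2^{-1}=r^{-1}$.

The maps $R_1^2$ and $R_2^2$ are Dehn twists of $\Aa$ in the same direction, and $R_2R_1^2R_2^{-1}$ is supported in a disc in $\Aa$. So $r^{-2}R_2^2$ is isotopic to the identity with compact support in $\Aa$, and by Moser's argument the isotopy can be taken to preserve area.

Let $c$ be the time one map of a Hamiltonian that depends only on $|z|$, is constant for $|z|\leq56$ and vanishes for $|z|\geq59$. Then $c$ commutes with $R_1$ and $R_2$. Choose the constant so that $r^{-2}R_2^2c^2$ has zero flux in $\Aa$, and hence is Hamiltonian in $\Aa$. Then alter the Hamiltonian of $c$ on $56<|z|<59$ to make the Calabi invariant of $r^{-2}R_2^2c^2$ zero. Point \ref{pt:w} holds with $R=R_2c$.

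The map $r$ is a half-turn on $B_1$, so the non-trivial element $r^2$ centralises $\Hh(B_1)$. Hence the set of balanced elements is closed under conjugation in $\Hh(B_1)$, as well as under inversion. It contains the non-trivial element $k_0\,rk_0^{-1}r^{-1}$, where $k_0\in\Hh(B_1)$ is non-trivial and supported in the open upper half plane. Point \ref{pt:bal} follows because $\Hh(B_1)$ is simple.
\end{proof}

\begin{thm}\label{thm:area}
The area preserving subgroup of $\LD$ has no left-order. Neither does $\ham(\Sigma)$, for any closed surface $\Sigma$ with an area form.
\end{thm}
\begin{proof}
Let $\Gamma$ be the group in question and let $X$ be the interior of $I^2$ or the surface $\Sigma$. We first choose a locally finite family of smooth embeddings $\beta:B_{100}\to X$, called \emph{charts}. Each will multiply area by a constant, and they will have the following properties. Call $\beta'$ a \emph{neighbour} of $\beta$ if $\beta'(B_1)$ meets $\beta(\Aa)$.
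\begin{itemize}
\item[(a)] The discs $\beta(B_1)$ cover $X$.
\item[(b)] If $\beta'$ is a neighbour of $\beta$ then $\beta'(B_1)\subseteq\beta(B_{100}\setminus B_1)$.
\item[(c)] Only finitely many maps $\beta^{-1}\beta'|_{B_1}$ occur with $\beta'$ a neighbour of $\beta$.
\item[(d)] The charts are partitioned into finitely many \emph{classes}, and distinct charts in a class have disjoint images.
\end{itemize}

On $\Sigma$, fix a metric with the given area form and multiply it by a large constant. Every point is then the centre of an area preserving chart that is nearly an isometry, and finitely many of these will do.

On the square let $d$ denote the distance to the boundary. Take all maps $p\mapsto z+2^{-n}p$ with $n\in\Zz$, $z\in X\cap2^{-n}\Zz^2$ and $1000\leq2^nd(z)\leq3000$. Given $p\in X$, choosing $n$ with $1001\leq2^nd(p)<2002$ and a nearest lattice point $z$ proves (a). If the images of two charts with scales $s$ and $s'$ meet then $1000s'\leq3000s+100(s+s')$. The scales are powers of $2$, so $s'\leq2s$, and likewise $s\leq2s'$. This gives (b) and (c). It also bounds the number of images that meet a given one, which gives (d).

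For $g$ supported in $B_{100}$ write $g_\beta$ for $\beta g\beta^{-1}$ extended by the identity. For a class $\Sc$ write $g_\Sc=\prod_{\beta\in\Sc}g_\beta$. More generally, we may place a different area preserving diffeomorphism in each chart of a class. If only finitely many different ones are used then the product is in $\Gamma$. On the square this holds because the product and its inverse have bounded derivative, and the images of the charts shrink towards the boundary. On $\Sigma$ it holds because area preserving diffeomorphisms supported in discs are Hamiltonian.

Take $r$, $R$ and $w$ from Lemma \ref{lem:model}. By (a), Banyaga's theorem and Point \ref{pt:bal} of that lemma, each $w_\beta$ is a product of maps $k_{\beta'}$ with $k$ balanced and $\beta'$ a neighbour of $\beta$. By (c) we may assume that all the $k$ come from one finite set $\mathcal K$ of balanced elements. Allowing $k=\idnt$, we may also assume that the number of factors is the same for all $\beta$. For each class $\Sc$ and each $k\in\mathcal K$ define a subgroup of $\Gamma$ by
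\[P_{\Sc,k}=\Big\{\prod_{\beta\in\Sc}k_\beta^{n_\beta}\ \Big|\ (n_\beta)\text{ is a bounded family of integers}\Big\}.\]

Fix $\Sc$ and $k$. By (b) and (d), the $i$th factors of the maps $w_\beta$ with $\beta\in\Sc$ have disjoint supports, all of which miss $\bigcup_{\beta\in\Sc}\beta(B_1)$. Sort these factors $k'_{\beta'}$ according to $k'$ and the class of $\beta'$. Doing this for each $i$ writes $w_\Sc$ as a finite product of elements of the groups $P_{\Sc',k'}$, each of which centralises $P_{\Sc,k}$.

Now suppose that $\Gamma$ has a left-order. By Point \ref{pt:max} of Lemma \ref{lem:order} there are $\Sc$, $k$ and $g\in P_{\Sc,k}$ with $|w_\Sc|\leq g$. The element $(r_k)_\Sc$ conjugates $g$ to $g^{-1}$ and has square $r_\Sc^2$. So Point \ref{pt:klein} of Lemma \ref{lem:order} gives $|w_\Sc|<|r_\Sc^2|$. Since $w_\Sc$ commutes with $r_\Sc$, it follows that
\[|R_\Sc|\leq|R_\Sc^2|=|r_\Sc^2w_\Sc|<|r_\Sc^4|.\]
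But $R_\Sc$ conjugates $r_\Sc^4$ to its inverse, so the same point gives $|r_\Sc^4|<|R_\Sc|$. This is a contradiction.
\end{proof}

\end{document}
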